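# Separating invariants in few variables: the sharp bound for diagonalizable groups and a bound for all reductive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every diagonalizable group, the number of variables needed in separating monomials and the Helly dimension. This proves two conjectures of Domokos and shows that both are sharp. We then extend the bound to all reductive groups in characteristic zero. For a connected reductive group of rank $r$, invariants depending on $O(r\log 2r)$ factors of a product of affine varieties form a separating set. This is optimal up to the logarithm. The proof answers a question of Domokos and Szabó on closed orbits.

## 1. Introduction

Let $K$ be an algebraically closed field. Reductive groups need not be connected, and varieties need not be irreducible. The rank of an algebraic group is the dimension of a maximal torus. Logarithms are to base 2.

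Let a reductive group $G$ act diagonally on a product $Y=Y_1\times\dots\times Y_m$ of affine $G$-varieties. For $J\subseteq[m]=\{1,\dots,m\}$, write $y_J$ for the projection of $y\in Y$ to $Y_J=\prod_{j\in J}Y_j$. A set of invariants is *separating* if it distinguishes any two points that $\mathcal O(Y)^G$ distinguishes. Following [DS], we consider three numbers, possibly infinite.

- $\tau(G)$ is the least $t$ such that $\bigcup_{|J|\le t}\mathcal O(Y_J)^G$ is separating for every such $Y$.
- $\delta(G)$ is the least $t$ such that, for every $Y$ and every closed orbit $Gy\subseteq Y$, some $Gy_J$ with $|J|\le t$ is closed and has the same dimension as $Gy$.
- The *Helly dimension* $\kappa(G)$ is the least $t\ge1$ such that every finite family of closed cosets in $G$ with empty intersection has a subfamily of at most $t$ members with empty intersection.

Suppose $G$ is diagonalizable, with character group $X$ written additively. Put $s=\dim G$, and let $d$ be the minimal number of generators of $X$. If $G$ acts on $K^m$ with weights $\chi_1,\dots,\chi_m$, the exponents of the invariant monomials form the monoid
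$$\mathcal B=\Big\{b\in\mathbb N_0^m:\sum b_i\chi_i=0\Big\}.$$
For $M\subseteq\mathbb Z^m$, let $M_J$ be the set of elements of $M$ supported in $J$. Let $\tau(\mathcal B)$ be the least $t$ such that each group $\mathbb Z\mathcal B_I$ is generated by the $\mathcal B_J$ with $J\subseteq I$ and $|J|\le t$.

### Previous results

Domokos [D, Theorem 1.3 and Remark 1.6] proved that, in characteristic zero, the monomials with exponents in $M\subseteq\mathcal B$ are separating if and only if $\mathcal B_J\subseteq\mathbb ZM_J$ whenever $|J|\le\tau(\mathcal B)$. He also proved [D, Theorem 1.7 and Proposition 5.1]
$$\tau(\mathcal B)\le1+2s+d,\qquad 1+d\le\kappa(G)\le1+s+d,$$
and conjectured that both upper bounds can be lowered by $s$ [D, Conjectures 7.1 and 7.2]. For tori, Dufresne and Jeffries [DJ, §6] had shown that $2s+1$ variables suffice for separation, and $s+1$ for generating the rational invariants.

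In characteristic zero, Domokos and Szabó [DS] proved that $\kappa(G)$ is finite and that $\tau(G)\le\delta(G)+\kappa(G)$. They computed $\delta$ for tori, $SL_2(\mathbb C)$ and $GL_2(\mathbb C)$, and asked whether $\delta(G)$ is finite for every reductive group [DS, Question 5.4]. For finite $F\le GL_n(\mathbb C)$, their Corollary 2.5 and Collins's bound [C] give $\kappa(F)=O(n^2\log 2n)$.

I know of no later improvement of these results. Subsequent work such as [SZZ, H] concerns degree bounds for finite abelian groups.

### New results

**Theorem A.** *Let $G$ be diagonalizable, in any characteristic. Then $\tau(\mathcal B)\le1+s+d$ for every representation, and equality holds for some representation of $G$. Moreover,*
$$\tau(G)=1+s+d,\qquad\kappa(G)=1+d.$$

Let $\ell(G)$ be the largest length $l$ of a chain $G^\circ=G_0\supsetneq\dots\supsetneq G_l=1$ of closed connected reductive subgroups.

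**Theorem B.** *If $G$ is reductive of rank $r$ in characteristic zero, then*
$$2r\le\delta(G)\le r+\ell(G)\le4r.$$

The bound $r+\ell(G)$ is attained by tori and by $SL_2(\mathbb C)$, for which $\delta=2r$ and $\delta=3$ respectively [DS].

Let $\kappa_f(G)$ be the supremum of $\kappa(F)$ over the finite subgroups $F\le G$.

**Theorem C.** *If $G$ is reductive of rank $r$ in characteristic zero, then*
$$\max\{2r+1,\kappa_f(G)\}\le\tau(G)\le\kappa_f(G)+4r.$$
*There is an absolute constant $C$ such that*

1. *$\tau(G)\le Cn\log 2n$ if $G$ is a closed subgroup of $GL_n$;*
2. *$\tau(G)\le Cr\log 2r$ if $G$ is connected and nontrivial.*

In particular, the bound for the Helly dimension of finite linear groups improves by a factor of order $n$. I do not know whether the logarithms can be removed. Characteristic zero is necessary (Remark 4.2).

Finally, let $\beta(G,V)$ and $\beta_{\rm sep}(G,V)$ be the least degree bounds for generating and for separating invariants. For diagonalizable $G$ of positive dimension, [D, Corollary 9.5] gives $\inf_V\beta_{\rm sep}/\beta\le1/\dim G$. We obtain a nearly quadratic gap.

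**Corollary D.** *Let $G$ be diagonalizable with $\dim G\ge1$. For arbitrarily large $N$ there are representations $V$ with $\beta_{\rm sep}(G,V)=O(N\log^2N)$ and $\beta(G,V)=\Omega(N^2\log N)$. In particular, $\inf_V\beta_{\rm sep}/\beta=0$.*

### Standard facts

**(F1)** Each orbit closure in an affine $G$-variety contains a unique closed orbit. All invariants agree on two points if and only if their orbit closures meet. Every affine $G$-variety embeds as a closed $G$-stable subvariety of a $G$-module. Hence upper bounds for $\tau$ and $\delta$ need only be proved for products of modules.

**(F2)** [DS, Proposition 5.2] If $Gy_I$ is closed and $\dim Gy_I=\dim Gy$, the same holds for every $J\supseteq I$.

**(F3)** [D, Lemma 3.2] In any characteristic, if $M\subseteq\mathcal B$ and $\mathbb ZM_I=\mathbb Z\mathcal B_I$ for all $I$, then the monomials with exponents in $M$ are separating.

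## 2. Diagonalizable groups: proof of Theorem A

Let $L=\{b\in\mathbb Z^m:\sum b_i\chi_i=0\}$. We work one prime at a time, as [DS, §2] does for finite abelian groups. We use the following observation.

> (†) Let $L'\le L_I$. If for every prime $p$ there is an integer $e$ prime to $p$ with $eL_I\subseteq L'$, then $L'=L_I$.

Indeed, the annihilator of $L_I/L'$ then lies in no maximal ideal of $\mathbb Z$.

**Lemma 2.1.** *Given $I\subseteq[m]$ and a prime $p$, there are a set $P\subseteq I$ with $|P|\le d$, a positive integer $e$ prime to $p$, and vectors $\rho_i\in L_{P\cup\{i\}}$ with $i$th entry $e$, for $i\in I\setminus P$. Whenever $P\subseteq J\subseteq I$,*
$$eL_I\subseteq L_J+\sum_{i\in I\setminus J}\mathbb Z\rho_i.\tag{1}$$

*Proof.* The subgroup $X'=\langle\chi_i:i\in I\rangle$ of $X$ can be generated by $d$ elements. So we can choose $P\subseteq I$ with $|P|\le d$ whose characters span $X'/pX'$. The finitely generated group $X'/\langle\chi_i:i\in P\rangle$ is $p$-divisible, hence finite of order $e$ prime to $p$. This gives the $\rho_i$. For $b\in L_I$ we have $eb-\sum_{i\in I\setminus J}b_i\rho_i\in L_J$. ∎

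**The upper bound for $\tau$.** Call $J$ *balanced* if it is the support of an element of $\mathcal B$. Adding large multiples of that element shows that $\mathbb Z\mathcal B_J=L_J$ for balanced $J$.

Fix $I$. Replacing $I$ by the union of the supports of the elements of $\mathcal B_I$, we may assume that $I$ is balanced. Let $L'$ be generated by the $\mathcal B_J$ with $J\subseteq I$ and $|J|\le1+s+d$. Fix a prime $p$ and apply Lemma 2.1.

Since $I$ is balanced, the cone spanned by the $\chi_i$, $i\in I$, in $X\otimes\mathbb Q$ is a linear subspace of dimension at most $s$. By Carathéodory's theorem for cones,
$$-\sum_{i\in P}\chi_i=\sum_{i\in P'}c_i\chi_i\quad\text{in }X\otimes\mathbb Q,$$
with $P'\subseteq I$, $|P'|\le s$ and rational $c_i>0$. Multiplying by a positive integer that clears denominators and torsion, we see that $J=P\cup P'$ is balanced. Also $|J|\le d+s$.

For $i\in I\setminus J$, add to $\rho_i$ a large multiple of an element of $\mathcal B$ with support $J$. This shows that $J\cup\{i\}$ is balanced too. The right side of (1) therefore lies in $L'$, and (†) gives $L'=L_I$. Thus $\tau(\mathcal B)\le1+s+d$.

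For a product of modules, choose a weight basis in each factor. A monomial in $t$ variables involves at most $t$ factors, so (F3) gives $\tau(G)\le1+s+d$.

**Sharpness.** We add torsion to [D, Example 9.4]. Write $X=\mathbb Z^s\oplus A$, where $A$ is finite of order invertible in $K$. Choose a prime $q\ne\operatorname{char}K$ such that $\{a\in A:qa=0\}$ has an $\mathbb F_q$-basis $\eta_1,\dots,\eta_{d-s}$. Let $\varepsilon_1,\dots,\varepsilon_s$ be a basis of $\mathbb Z^s$. Take the $1+s+d$ weights
$$\sum_i\varepsilon_i+\sum_j\eta_j,\qquad \varepsilon_i,\ -q\varepsilon_i\quad(1\le i\le s),\qquad\eta_j\quad(1\le j\le d-s).$$
Denote the corresponding exponents by $b_0,b_i^+,b_i^-,b_j'$. Then $\mathcal B$ is defined by
$$b_0+b_i^+=qb_i^-,\qquad b_0+b_j'\equiv0\pmod q.$$
There is a solution with $b_0=1$, and every solution with $q\nmid b_0$ has full support.

Let $\zeta$ be a primitive $q$th root of unity. The points $(1,1,\dots,1)$ and $(\zeta,1,\dots,1)$ are then separated by an invariant, but not by any invariant omitting a variable. So $\tau(G)=1+s+d$, and (F3) gives $\tau(\mathcal B)=1+s+d$ for this representation.

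**The Helly dimension.** Each closed coset is defined by finitely many equations $\chi(g)=c$ with $\chi\in X$ and $c\in K^\times$. It therefore suffices to show that a system $\chi_i(g)=c_i$, $i\in[m]$, is solvable if every subsystem of at most $d+1$ equations is.

We have $G=\operatorname{Hom}(X,K^\times)$, and $K^\times$ is divisible. So the subsystem indexed by $J$ is solvable exactly when $\prod c_i^{b_i}=1$ for all $b\in L_J$. By (1) with $J=P$, and (†), the group $L$ is generated by the $L_J$ with $|J|\le d+1$. Hence $\kappa(G)\le d+1$. The reverse inequality is in [D, Proposition 5.1]. ∎

## 3. Closed orbits: proof of Theorem B

We start with two standard properties of homogeneous bundles, valid in any characteristic.

**Lemma 3.1.** *Let $H\le G$ be closed, and let $\rho:Z\to G/H$ be an equivariant morphism with fibre $Z_0$ over the base point. For $z\in Z_0$,*
$$G_z=H_z,\qquad\overline{Gz}=G\cdot\overline{Hz},\qquad\overline{Gz}\cap Z_0=\overline{Hz}.$$

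*Proof.* An element of $G$ carrying a point of $Z_0$ into $Z_0$ lies in $H$. So it suffices to show that $G\cdot\overline{Hz}$ is closed. The projection $\{(g,y):\rho(y)=gH\}\to Z$ is open and surjective, being a base change of $G\to G/H$. The preimage of $G\cdot\overline{Hz}$ is the closed set defined by $g^{-1}y\in\overline{Hz}$. ∎

**Lemma 3.2.** *If $H\le G$ is closed and reductive, then $\delta(H)\le\delta(G)$ and $\tau(H)\le\tau(G)$.*

*Proof.* Given affine $H$-varieties $Y_i$, form the affine $G$-varieties $Y_i'=G\times^HY_i$, which fibre over $G/H$. For $J\ne\emptyset$, the preimage in $Y_J'$ of the diagonal of $(G/H)^J$ is closed. It maps equivariantly to $G/H$ with fibre $Y_J$. By Lemma 3.1, for points of $Y_J$, the stabilizers, the closedness of orbits, and whether two orbit closures meet are the same for $H$ as for $G$. Both inequalities follow, using (F1). ∎

Now let $\operatorname{char}K=0$. We use the following consequences of Matsushima's criterion and Luna's slice theorem [L]. Let $\pi:V\to V/\!/G$ be the quotient of a module, and let $Gu$ be a closed orbit.

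**(L1)** The group $G_u$ is reductive, and there is an equivariant retraction $\pi^{-1}(\pi(u))\to Gu$.

**(L2)** There is an open neighbourhood $\Omega$ of $\pi(u)$ such that the stabilizer of each point of $\pi^{-1}(\Omega)$ is conjugate to a subgroup of $G_u$.

A vector is *null* if all homogeneous invariants of positive degree vanish on it. The next lemma is the key step.

**Lemma 3.3.** *Suppose $v\in V=V_1\oplus\dots\oplus V_k$ is not null, but $v_J$ is null for every $J\subsetneq[k]$. Let $Gu$ be the closed orbit in $\overline{Gv}$. Then*
$$k\le1+\operatorname{rank}G-\operatorname{rank}G_u.$$

*Proof.* The torus $T=(K^\times)^k$ acts by scaling the summands, and this action commutes with $G$. Choose multihomogeneous generators $f_1,\dots,f_N$ of $\mathcal O(V)^G$, with nonzero multidegrees $\alpha_j\in\mathbb N_0^k$. Then $\pi=(f_1,\dots,f_N)$ has closed image $V/\!/G\subseteq K^N$, on which $T$ acts with weights $\alpha_j$. If $f_j(v)\ne0$, then all entries of $\alpha_j$ are positive, by hypothesis.

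The $\alpha_j$ with $f_j(v)\neq0$ span a nonzero pointed rational cone. Choose an extremal ray $R$. Choose also a cocharacter $\lambda$ of $T$ that pairs to zero with $R$ and positively with the rest of the cone. Put
$$z=\lim_{t\to0}\lambda(t)\pi(v)\in V/\!/G.$$
The coordinate $z_j$ is nonzero exactly when $f_j(v)\ne0$ and $\alpha_j\in R$. So $z\neq0$, and $z$ is fixed by a subtorus $T'\le T$ of dimension $k-1$.

Let $Gw$ be the closed orbit over $z$. Some $f_j$ of positive degree in every summand is nonzero at $w$. Hence all components of $w$ are nonzero, and $w$ has trivial stabilizer in $T$. By uniqueness of the closed orbit over $z$, the torus $T'$ preserves $Gw$. Consider the closed subgroup
$$S=\{(g,t)\in G\times T':gw=tw\}.$$
Its projection to $G$ is injective. Its projection to $T'$ is surjective with kernel $G_w$. Therefore
$$\operatorname{rank}G\ge\operatorname{rank}S=\operatorname{rank}G_w+k-1.$$

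Finally, every neighbourhood of $z$ contains a point $t\pi(v)=\pi(tu)$ with $t\in T$, and $G_{tu}=G_u$. Applying (L2) at $w$ gives $\operatorname{rank}G_u\le\operatorname{rank}G_w$. ∎

*Proof of Theorem B.* We prove $\delta(G)\le\operatorname{rank}G+\ell(G)$ by induction on $\dim G$. Closedness and dimensions of orbits depend only on $G^\circ$, so assume that $G$ is connected.

Let $v\in V=V_1\oplus\dots\oplus V_m$ have closed orbit. Splitting off and discarding the fixed subspace of each $V_i$, we may assume $V^G=0$. If $v=0$, the empty index set works. This also covers $\dim G=0$.

Otherwise $v$ is not null. Choose a minimal $I$ such that $v_I$ is not null. By (L1) there is an equivariant morphism $\rho$ from $\overline{Gv_I}$ onto its closed orbit. Put $u=\rho(v_I)$ and $H=G_u$. Then $H$ is reductive, and $\dim H<\dim G$ because $u\ne0$. Lemma 3.3 gives
$$|I|\le1+\operatorname{rank}G-\operatorname{rank}H.$$

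For each $J\subseteq[m]\setminus I$, apply Lemma 3.1 to $\overline{Gv_I}\times V_J\to Gu\cong G/H$. It shows that $v_{I\cup J}$ has the same stabilizer in $G$ as in $H$, and that its $G$-orbit is closed if and only if its $H$-orbit is. In particular, $Hv$ is closed.

Apply the induction hypothesis to $H$, treating $V_I$ as a single factor. By (F2) we may include this factor among those selected. We get $J\subseteq[m]\setminus I$ with $|J|\le\operatorname{rank}H+\ell(H)$ such that $Hv_{I\cup J}$ is closed of dimension $\dim Hv$. Then $Gv_{I\cup J}$ is closed of dimension $\dim Gv$, and
$$|I\cup J|\le\operatorname{rank}G+1+\ell(H)\le\operatorname{rank}G+\ell(G).$$

Burness, Liebeck and Shalev [BLS, Theorem 2] show that a chain of closed connected subgroups in a compact connected Lie group of rank $r$ has length at most $3r$. Taking nested maximal compact subgroups gives $\ell(G)\le3r$ over $\mathbb C$. A chain over $K$ is defined over a countable algebraically closed subfield, which embeds in $\mathbb C$. So the same bound holds over $K$.

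The lower bound follows from Lemma 3.2, since a torus of rank $r$ has $\delta=2r$ [DS, Proposition 5.5]. ∎

## 4. Reduction to finite subgroups

The next argument adapts [DS, Lemmas 4.1 and 5.9] and [D, Lemma 6.3].

**Proposition 4.1.** *For reductive $G$ of rank $r$,*
$$\max\{2r+1,\kappa_f(G)\}\le\tau(G)\le\delta(G)+\kappa_f(G).$$

*Proof.* Theorem A and Lemma 3.2, applied to a maximal torus, give $\tau(G)\ge2r+1$. Given cosets $g_iH_i$ in a finite subgroup $F$, consider the points $(H_i)_i$ and $(g_iH_i)_i$ of $\prod F/H_i$. Their $J$-projections lie in one orbit exactly when $\bigcap_{j\in J}g_jH_j\ne\emptyset$. Hence $\kappa(F)\le\tau(F)\le\tau(G)$.

For the upper bound, suppose that all invariants depending on at most $\delta(G)+\kappa_f(G)$ factors agree on $v$ and $w$. By (F1) we may assume that $Gv$ and $Gw$ are closed, and by symmetry that $\dim Gv\ge\dim Gw$.

Choose $I$ with $|I|\le\delta(G)$ such that $Gv_I$ is closed of dimension $\dim Gv$. Then $Gv_I\subseteq\overline{Gw_I}$, and comparing dimensions gives $Gv_I=Gw_I$ and $\dim Gw=\dim Gv$. Translate $w$ so that $w_I=v_I$, and put $H=G_{v_I}$. The subgroups $G_v$ and $G_w$ of $H$ have dimension $\dim H$, so $H^\circ$ fixes $v$ and $w$. By a lemma of Borel–Serre and Platonov [BS, Lemme 5.11], $H=FH^\circ$ for a finite subgroup $F$.

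Let $|J|\le\kappa_f(G)$. The orbits of $v_{I\cup J}$ and $w_{I\cup J}$ are closed by (F2), hence equal. An element carrying one point to the other lies in $H$, and so can be chosen in $F$. Thus any $\kappa_f(G)$ of the cosets $\{g\in F:gv_j=w_j\}$ meet. Hence they all meet, and $Gv=Gw$. ∎

**Remark 4.2.** Suppose $\operatorname{char}K=p>0$ and $G^\circ$ is not a torus. Then $G$ contains $(\mathbb Z/p)^k$ for every $k$, and this group has Helly dimension $k+1$ [DS, Lemma 2.2 and Proposition 3.2]. Hence $\tau(G)=\infty$.

## 5. Finite linear groups: proof of Theorem C

**Theorem 5.1.** *Every finite subgroup $F\le GL_n(\mathbb C)$ satisfies $\kappa(F)=O(n\log 2n)$.*

By Jordan's theorem, $F$ has an abelian normal subgroup of index at most some $\mathcal J(n)$. Collins [C] proved that one can take $\mathcal J(n)=(n+1)!$ for $n\ge71$. Thus
$$\log\mathcal J(n)=O(n\log 2n).\tag{2}$$
This is our only use of the classification of finite simple groups.

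### 5.1. Critical families

Call a family $C_0,\dots,C_{k-1}$ of left cosets *critical* if its intersection is empty but every proper subfamily has a common point. For a finite group $F\ne1$, the number $\kappa(F)$ is the largest size of a critical family. It does not increase on passing to subgroups or quotients. After a translation, $C_1,\dots,C_{k-1}$ are subgroups, and we then call the family *normalized*.

**Lemma 5.2.** *Let $N$ be normal in a finite group $F$, and let $C_0,\dots,C_{k-1}$ be a normalized critical family. Let $E\subseteq[k-1]$ and $H=\bigcap_{j\in E}C_j$. If $H\cap N\subseteq C_i$ for all $i\ge1$, then $k\le|E|+\kappa(F/N)$. In particular, $\kappa(F)\le\log|N|+\kappa(F/N)$.*

*Proof.* We may assume $k-|E|\ge2$. The cosets $C_i\cap H$, $i\notin E$, form a critical family in $H$. All except $C_0\cap H$ are subgroups containing $H\cap N$. So their images in $H/(H\cap N)\le F/N$ still form a critical family.

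For the last assertion, build $E$ one index at a time, at least halving $H\cap N$ at each step. ∎

### 5.2. Two estimates for modules

Let $Q$ be a finite group and $M$ a finite-dimensional $\mathbb QQ$-module. A *section* of $M$ is a finite module isomorphic to $\Lambda/\Lambda'$, where $\Lambda'\subseteq\Lambda\subseteq M$ are finitely generated $\mathbb ZQ$-submodules. Subquotients of sections are sections.

Let $\lambda_p(M)$ be the composition length of $\Lambda\otimes\overline{\mathbb F}_p$, where $\Lambda$ is a $Q$-stable lattice spanning $M$. By the Brauer–Nesbitt theorem it is independent of $\Lambda$ and additive in $M$.

A family of submodules is *irredundant* if no member contains the intersection of the others. An empty intersection means the whole module.

**Lemma 5.3.** *Let $B$ be a finite $\mathbb ZQ$-module whose $p$-primary part is a section of $M_p$ for each prime $p$. An irredundant family of submodules of $B$ has at most $\sum_p\lambda_p(M_p)$ members.*

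*Proof.* Let the family be $(N_i)$. The submodules $(\bigcap_{j\ne i}N_j)/\bigcap_jN_j$ of $B/\bigcap_jN_j$ are nonzero, and their sum is direct. Choose a simple quotient of each. The direct sum of those of characteristic $p$ is a section of $M_p$ killed by $p$. It is therefore a quotient of $\Lambda/p\Lambda$ for a $Q$-stable lattice $\Lambda\subseteq M_p$, and has length at most $\lambda_p(M_p)$. ∎

For an irreducible $\mathbb QQ$-module $U$, let $Q_U$ be the image of $Q$ in $GL(U)$.

**Lemma 5.4.** *There is an absolute constant $\gamma$ with the following property. If $U$ is irreducible of dimension $u$, and $\mathcal P$ is a set of at most $1+\log|Q_U|$ primes, then*
$$\sum_{p\in\mathcal P}\lambda_p(U)\le\gamma u\log 2u.$$

*Proof.* Write $U\otimes\overline{\mathbb Q}=(W_1\oplus\dots\oplus W_f)^{\oplus h}$, where the $W_i$ are pairwise nonisomorphic, Galois conjugate, irreducible modules of dimension $c$. So $u=hfc$.

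The $W_i$ have the same kernel, so $Q_U$ embeds in $GL_c(\mathbb C)$. Diagonalize an abelian subgroup of index at most $\mathcal J(c)$. Each of its $c$ diagonal characters has cyclic image, of some order $e$. The $e$th cyclotomic polynomial divides the characteristic polynomial of an element on $U$. Hence $\varphi(e)\le u$, and so $e\le2u^2$. By (2),
$$|\mathcal P|\le1+\log\mathcal J(c)+c\log(2u^2)=O(c\log 2u).\tag{3}$$

The span of $Q_U$ in $\operatorname{End}(U)$ has dimension $fc^2$. Choose a basis $(g_a)$ of it from $Q_U$, and consider the integer matrix
$$\Gamma=\big(\operatorname{tr}_U(g_ag_b^{-1})\big)_{a,b}.$$
Choose a $Q$-invariant inner product on $U\otimes\mathbb R$. Then $\Gamma$ is the Gram matrix of the $g_a$ for the Hilbert–Schmidt inner product, and each $g_a$ has squared norm $u$. Hadamard's inequality gives
$$1\le\det\Gamma\le u^{fc^2}.\tag{4}$$

Fix $p$. Let $c_{i1},\dots,c_{in_i}$ be the dimensions of the composition factors of a reduction of $W_i$ over $\overline{\mathbb F}_p$, all reductions being taken at one place above $p$. Then $\lambda_p(U)=h\sum_in_i$. Modulo $p$, the trace on $U$ is $h$ times the sum of the traces on these factors. So $\Gamma$ modulo $p$ has rank at most $\sum_{i,\nu}c_{i\nu}^2$. Its corank is therefore at least
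$$\sum_i\Big(c^2-\sum_\nu c_{i\nu}^2\Big)\ge\sum_ic\big(c-\max_\nu c_{i\nu}\big)\ge c\sum_i(n_i-1)=\frac ch\Big(\lambda_p(U)-\frac uc\Big).$$

This corank is at most the exponent of $p$ in $\det\Gamma$. Summing over $p\in\mathcal P$ and using (4), we get
$$\sum_{p\in\mathcal P}\lambda_p(U)\le|\mathcal P|\frac uc+u\log u.$$
Now apply (3). ∎

### 5.3. Groups with an abelian normal subgroup

**Proposition 5.5.** *Let $A$ be an abelian normal subgroup of a finite group $F$, and put $Q=F/A$. Let $M$ be a $\mathbb QQ$-module of dimension at most $n$. Write $A_p$ for the $p$-primary part of $A$.*

*(a) Suppose each $A_p$ is a section of a submodule of $M$ on which $Q$ acts through a group of order prime to $p$. Then*
$$\kappa(F)\le1+\log|Q|+\gamma n\log 2n.$$

*(b) Suppose only that each $A_p$ is a section of $M$. Then*
$$\kappa(F)\le1+2\log|Q|+2\gamma n\log 2n.$$

*Proof.* **Common setup.** Both hypotheses pass to a subgroup $F'$, with $A'=A\cap F'$ and $Q'=F'A/A$. So we may assume that $F\neq1$ and that every proper subgroup has Helly dimension less than $k=\kappa(F)$. Write $M=\bigoplus_UU^{\mu_U}$, with the $U$ irreducible and pairwise nonisomorphic.

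Call a proper subgroup or submodule *meet-irreducible* if it is not the intersection of two strictly larger ones. Take a critical family of size $k$, and write each member as an intersection of cosets of meet-irreducible subgroups. Among all these new cosets choose a critical subfamily. It has at least $k$ members, since otherwise fewer than $k$ of the original cosets would have empty intersection. So we obtain a normalized critical family $C_0,\dots,C_{k-1}$ in which $C_1,\dots,C_{k-1}$ are meet-irreducible.

Choose $g_i\in\bigcap_{j\ne i}C_j$, with $g_0=1$. The $g_i$ generate $F$, because the family restricts to a critical family in the subgroup they generate. Choose a minimal $T\subseteq[k-1]$ such that $S=\langle g_t:t\in T\rangle$ maps onto $Q$. Put $R=[k-1]\setminus T$. Then
$$F=AS,\qquad|T|\le\log|Q|,\qquad k=1+|T|+|R|.$$

The map $N\mapsto NS$ is a lattice isomorphism from the submodules of $A$ containing $A\cap S$ to the subgroups of $F$ containing $S$. For $j\in R$ we have $S\subseteq C_j$. Thus $C_j=N_jS$, where $N_j=A\cap C_j\supseteq A\cap S$. The submodules $N_j$, $j\in R$, are meet-irreducible and form an irredundant family.

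**Proof of (a).** The central idempotents of the rational group algebra of a group of order prime to $p$ have $p$-integral coefficients. They give a decomposition
$$A=\bigoplus_{p,U}A_{p,U},$$
where $A_{p,U}$ is a $p$-group and a section of $U^{\mu_U}$. Every submodule of $A$ is the sum of its intersections with these summands. So each $N_j$ contains all the summands but one, say $A_{p,U}$. Call $(p,U)$ the *type* of $j$. By Lemma 5.3, at most $\mu_U\lambda_p(U)$ indices have this type.

Fix $U$, and let $\mathcal P_U$ be the set of primes $p$ for which the type $(p,U)$ occurs. We claim that
$$|\mathcal P_U|\le1+\log|Q_U|.\tag{5}$$

Assume $\mathcal P_U\ne\emptyset$. For $p\in\mathcal P_U$, let $N(p)$ and $C(p)=N(p)S$ be the intersections of the $N_j$ and of the $C_j$, respectively, over the indices of type $(p,U)$. The module $W=A/\bigcap_pN(p)$ has primary components $A/N(p)$, and $Q$ acts on it through $Q_U$. Since $A\cap S\subseteq N(p)$ for all $p\in\mathcal P_U$, there is a well-defined homomorphism
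$$\psi:F\to W\rtimes Q_U,\qquad\psi(a\sigma)=(\bar a,\bar\sigma)\quad(a\in A,\ \sigma\in S).$$
An element $a\sigma$ lies in $C(p)$ exactly when the $p$-component of $\bar a$ is zero.

Let $D$ be any coset in $F$ disjoint from $\bigcap_pC(p)$, and let $x$ lie in its image in $Q_U$. The set $\{w:(w,x)\in\psi(D)\}$ is a coset in $W$ not containing $0$. A coset in a finite abelian group is the product of its primary projections. So for some $p\in\mathcal P_U$ its $p$-projection misses $0$. The image of $D\cap C(p)$ in $Q_U$ then misses $x$. That image is thus either empty or a coset of at most half the size of the image of $D$.

Start with $D$ equal to the intersection of all members of our family other than those of the types $(p,U)$, $p\in\mathcal P_U$, and repeat this step. The intersection becomes empty after at most $1+\log|Q_U|$ of the $C(p)$ have been used. By criticality, all the $C(p)$ must have been used. This proves (5).

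Lemma 5.4 now gives
$$|R|\le\sum_U\mu_U\sum_{p\in\mathcal P_U}\lambda_p(U)\le\gamma n\log 2n,$$
which proves (a).

**Proof of (b).** For each $p$ write $M=M_p\oplus M_p'$, where $M_p$ is the sum of the $U^{\mu_U}$ with $p$ dividing $|Q_U|$. Then $Q$ acts on $M_p'$ through a group of order prime to $p$.

Write $A_p=\Lambda/\Lambda'$ with $\Lambda\subseteq M$, and let $B_p$ be the image of $\Lambda\cap M_p$. Then $B_p$ is a section of $M_p$, and $A_p/B_p$ is a section of $M_p'$. Put $B=\bigoplus_pB_p$. It is normal in $F$, and (a) applies to $F/B$.

Choose a minimal $R'\subseteq R$ with $B\cap\bigcap_{j\in R'}N_j=B\cap\bigcap_{j\in R}N_j$. The submodules $B\cap N_j$, $j\in R'$, are irredundant in $B$. At most $\log|Q_U|$ primes divide $|Q_U|$, so Lemmas 5.3 and 5.4 give
$$|R'|\le\sum_p\lambda_p(M_p)=\sum_U\mu_U\sum_{p\,\mid\,|Q_U|}\lambda_p(U)\le\gamma n\log 2n.$$
Lemma 5.2, with $N=B$ and $E=T\cup R'$, gives $k\le|T|+|R'|+\kappa(F/B)$. Together with (a), this proves (b). ∎

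*Proof of Theorem 5.1.* Choose an abelian normal subgroup $A$ of index at most $\mathcal J(n)$, and let $e$ be its exponent. The group $Q=F/A$ permutes the set $\Omega$ of characters of $A$ occurring in $\mathbb C^n$. The map $a\mapsto(\omega(a))_{\omega\in\Omega}$ embeds $A$ equivariantly in $(\mathbb Z/e)^\Omega$. So $A$ is a section of $\mathbb Q^\Omega$, and $|\Omega|\le n$. Apply Proposition 5.5(b) and (2). ∎

*Proof of Theorem C.* The displayed inequalities follow from Proposition 4.1 and Theorem B. Finite subgroups of $GL_n(K)$ embed in $GL_n(\mathbb C)$, so Theorem 5.1 gives assertion 1.

For assertion 2, take an isogeny $\widetilde G\to G$, where $\widetilde G$ is a product of a torus and simply connected almost simple groups. Every finite subgroup of $G$ is a quotient of a finite subgroup of $\widetilde G$.

The group $\widetilde G$ has a representation of dimension at most $31r$ with kernel of order at most $2^r$. To obtain it, use a faithful diagonal representation of the torus, the natural representations of the classical factors, and the faithful representations of dimensions $7,26,27,56,248$ of the exceptional factors. Only spin groups contribute to the kernel, each a factor of order 2. Lemma 5.2 and Theorem 5.1 now give $\kappa_f(G)=O(r\log 2r)$. ∎

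## 6. Degrees: proof of Corollary D

Since $G$ surjects onto $K^\times$, we may take $G=K^\times$. Let $p_1<\dots<p_k$ be the first $k$ primes, and put $N=p_1\cdots p_k$. Let $q_1<\dots<q_N$ be the next $N$ primes. Set
$$\mathcal A=\Big\{\frac1{q_j},\ \frac1{q_j}+\frac1{p_i}\ :\ i\in[k],\ j\in[N]\Big\}\subset(0,1).$$
Let $V$ have the weights $\{-1\}\cup\mathcal A$, multiplied by a common denominator. Invariant monomials correspond to multisets from $\mathcal A$ with integer sum. The degree of a monomial lies between the size of its multiset and twice that size.

**Separation.** Each element of $\mathcal A$ has order at most $D=p_kq_N$ in $\mathbb Q/\mathbb Z$. If $|J|\le3$ and $\mathcal B_J\ne0$, then $J$ includes the weight $-1$ and at most two elements of $\mathcal A$. An indecomposable element of $\mathcal B_J$ uses each of these elements of $\mathcal A$ at most $D$ times, so it has degree at most $4D$. Since $\tau(\mathcal B)\le3$, (F3) and Chebyshev's estimates give
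$$\beta_{\rm sep}(G,V)\le4p_kq_N=O(N\log^2N).$$

**Generation.** For each $j$, form a block of $q_j$ terms: the $k$ numbers $1/q_j+1/p_i$, together with $q_j-k$ copies of $1/q_j$. Every block has sum $1+\sum_i1/p_i$, which has order $N$ in $\mathbb Q/\mathbb Z$. So the union of the $N$ blocks has integer sum.

Consider a submultiset with integer sum. The $q_j$-primary component of its sum shows that it contains all or none of block $j$. The number of blocks it contains must then be divisible by $N$. Hence the union is indecomposable, and
$$\beta(G,V)\ge\sum_{j=1}^Nq_j=\Omega(N^2\log N).\qquad∎$$
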